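\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mac}[1]{^{\langle #1\rangle}}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\let\phi=\varphi

\title{Equality in the $g$-theorem for Gorenstein polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

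\begin{document}

\begin{abstract}
The Ehrhart $h$-vector of an integrally closed Gorenstein polytope $P$
satisfies McMullen's inequalities. We show that equality in any one of
them forces $P$ to be a projection of an integrally closed polytope of
higher dimension and small degree. In particular we prove a generalized
lower bound theorem: for $r$ at most half the degree of $P$, one has
$h_{r-1}=h_r$ if and only if $P$ is a projection of a lattice polytope
$Q$ of dimension $\dim P+1$ and degree $<r$. The polytope $Q$ is unique,
and its $h$-vector is the $g$-vector of $P$. It follows that any nonzero
entry $g_k$ of the $g$-vector bounds $g_1$, independently of the
dimension and the degree of $P$. Thus the Billera--Lee theorem has no
analogue for Gorenstein polytopes, not even for initial segments of
$g$-vectors. These results come from a theorem on arbitrary integrally
closed polytopes: if the binomials of degree $\le r$ in the toric ideal
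generate an $r$-regular ideal, then they define a normal monoid algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subseteq\R^{n-1}$ be a lattice polytope of dimension $n-1$, and
let $E(P)$ be the monoid of lattice points in the cone over
$P\times\{1\}$. For a field $K$ we grade the algebra $K[E(P)]$ by the
last coordinate. It is Cohen--Macaulay by Hochster's theorem, and its
Hilbert series is the \emph{Ehrhart series}
$$
\sum_{k\ge0}|kP\cap\Z^{n-1}|\,t^k=\frac{h_P(t)}{(1-t)^n},\qquad
h_P(t)=h_0+h_1t+\dots+h_dt^d,\quad h_d\ne0.
$$
The vector $h(P)=(h_0,\dots,h_d)$ is the \emph{$h$-vector} of $P$, and
$d$ is its \emph{degree}. The first multiple of $P$ with an interior
lattice point is $(n-d)P$. The polytope is \emph{integrally closed} if
$K[E(P)]$ is generated in degree $1$, and then we write $K[P]$ for this
algebra. It is \emph{Gorenstein} if $K[E(P)]$ is so, or equivalently if
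$h_i=h_{d-i}$ for all $i$. In that case $h(P)$ is determined by $d$ and
the \emph{$g$-vector}
$$
g(P)=(g_0,\dots,g_{\lfloor d/2\rfloor}),\qquad g_0=1,\quad
g_i=h_i-h_{i-1}.
$$
Trailing zeros are ignored when we compare vectors.

The $g$-vector of an integrally closed Gorenstein polytope satisfies
McMullen's inequalities
\begin{equation}\label{mcm}
g_r\ge0\quad(1\le r\le d/2),\qquad
g_{r+1}\le g_r\mac r\quad(1\le r\le d/2-1).
\end{equation}
Here $a\mac r$ is Macaulay's bound, the largest possible dimension in
degree $r+1$ of a standard graded algebra that has dimension $a$ in
degree $r$. Athanasiadis \cite{AT} proved \eqref{mcm} for compressed
Gorenstein polytopes, and so settled Stanley's conjecture on the
Birkhoff polytope. Bruns and R\"omer \cite{BR} proved it for all
Gorenstein polytopes with a regular unimodular triangulation. The
general case is a consequence of the Lefschetz theorem of Adiprasito,
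Papadakis, Petrotou and Steinmeyer \cite{APPS,APP}; see also
\cite{AKOPP}. By recent examples of Ferroni \cite{FE}, the resulting
unimodality of $h(P)$ cannot be improved to log-concavity, and it fails
without the Gorenstein hypothesis. Two questions remain:
\begin{enumerate}
\item For which polytopes is one of the inequalities \eqref{mcm} an
equality?
\item Which solutions of \eqref{mcm} are $g$-vectors of polytopes?
\end{enumerate}

For the combinatorial $h$-vector of a simplicial $d$-polytope, the
answer to the second question is ``all of them'', by Billera and Lee
\cite{BL}. The main result on the first is the generalized lower bound
theorem, conjectured by McMullen and Walkup \cite{MW} and proved by
Murai and Nevo \cite{MN}. It says that $g_r=0$ if and only if the
polytope has a triangulation without interior faces of dimension
$\le d-r$. So the boundary sphere bounds a ball whose $h$-vector
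vanishes from degree $r$ on.

We show that for a Gorenstein polytope the part of this ball is played
by another lattice polytope. Call $P$ a \emph{projection} of a lattice
polytope $Q$ if some affine map between the ambient lattices takes the
lattice points of $Q$ onto those of $P$. A \emph{relation} of $P$ is an
integral affine dependence among its lattice points. The \emph{degree}
of a relation is the sum of its positive coefficients. Thus a relation
of degree $m$ is an equation $a_1+\dots+a_m=b_1+\dots+b_m$ in which no
point occurs on both sides.

\begin{thm}\label{lower}
Let $P$ be an integrally closed Gorenstein polytope of degree $d$, and
let $1\le r\le d/2$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $h_{r-1}=h_r$;
\item[(ii)] the relations of degree $\le d+1-r$ do not span all
relations of $P$ over $\Q$;
\item[(iii)] $P$ is a projection of a lattice polytope $Q$ of dimension
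$\dim P+1$ and degree $<r$.
\end{enumerate}
If these conditions hold, then $Q$ and the projection are unique up to
isomorphism, $Q$ is integrally closed, and $h(Q)=g(P)$.
\end{thm}

Equality in Macaulay's bound has a similar explanation, with a polytope
$Q$ of still higher dimension.

\begin{thm}\label{upper}
Let $P$ be an integrally closed Gorenstein polytope of degree $d$.
Suppose that $g_{r+1}=g_r\mac r>0$ for some $r$ with
$1\le r\le d/2-1$. Then $P$ is a projection of an integrally closed
polytope $Q$ of degree $<r$ and dimension $\dim P+1+e$, $e\ge1$, such
that
$$
g_0+g_1t+\dots+g_{r+1}t^{r+1}\equiv\frac{h_Q(t)}{(1-t)^e}
\pmod{t^{r+2}}.
$$
In particular, $g_0\le g_1\le\dots\le g_{r+1}$.
\end{thm}

We turn to the second question. Haase, Nill and Payne \cite{HNP} proved
that the normalized volume $h_0+\dots+h_d$ of a lattice polytope is
bounded in terms of $d$ and $h_d$. Hence Gorenstein polytopes of a fixed
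degree have only finitely many $h$-vectors. This puts no restriction on
$(g_0,\dots,g_k)$ when $k$ is fixed and $d$ is allowed to grow. The two
theorems above yield a restriction that is uniform in $d$.

\begin{thm}\label{finite}
For all positive integers $k$ and $N$ there is a number $C(k,N)$ with
the following property. If $P$ is an integrally closed Gorenstein
polytope of any dimension and any degree $d\ge2k$, and $0<g_k\le N$,
then $g_1\le C(k,N)$.
\end{thm}

In view of \eqref{mcm}, each nonzero value of $g_k$ therefore leaves
only finitely many possibilities for $(g_1,\dots,g_{k-1})$. Simplicial
polytopes behave quite differently, since stacking a vertex on a facet
raises $g_1$ and changes no other entry of the $g$-vector. We do not
obtain a complete answer to the second question, and our proof gives no
useful value for $C(k,N)$. Some explicit inequalities beyond \eqref{mcm}
are listed in Corollary \ref{ineq}.

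The polytope $Q$ is obtained from $P$ by keeping the relations of degree
$\le r$ and forgetting all others. Up to torsion, this is the universal
Freiman model of additive combinatorics \cite[Chapter 5]{TV}. The point
of the proof is that $K[E(Q)]$ is Cohen--Macaulay and maps onto $K[P]$,
and that this map has a section in degrees $\le r$. In Section
\ref{trunc} we deduce that the binomials of degree $\le r$ define
$K[E(Q)]$ as soon as they generate an $r$-regular ideal (Theorem
\ref{main}). The Gorenstein property is not needed there. In Section
\ref{gor} the Lefschetz theorem turns each equality in \eqref{mcm} into
such a regularity statement.

The idea of passing to the low-degree part of the defining ideal, and of
controlling it by a Lefschetz element and a regularity criterion, is
taken from Murai and Nevo \cite{MN}. That maximal growth of a Hilbert
function reveals a larger ambient variety is the theme of Bigatti,
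Geramita and Migliore \cite{BGM} and, for second differences, of Ahn and
Migliore \cite{AM}; the prototype is Castelnuovo's lemma. What we add is
that for a normal monoid algebra the whole ambient scheme is again given
by a normal monoid algebra.

As a by-product we obtain an exact criterion for strict unimodality,
which sharpens Athanasiadis' theorem on the Birkhoff polytope. Our
general references are Bruns--Herzog \cite{BH} for commutative algebra
and Sturmfels \cite{STU} for toric ideals.

\section{Truncated toric ideals}\label{trunc}

In this section $K$ is an algebraically closed field of any
characteristic, and $P\subseteq\R^{n-1}$ is an integrally closed
polytope of dimension $n-1$. Let $A$ be its set of lattice points,
$S=K[X_a:a\in A]$, and $R=K[P]=S/I_P$. The relations of $P$ form the
lattice
$$
L=\Ker\bigl(\Z^A\to\Z^n\bigr),\qquad e_a\mapsto(a,1).
$$
For $r\ge1$ let $J_r$ be the ideal generated by the elements of degree
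$\le r$ in $I_P$, and put $Z_r=S/J_r$. The ideal $J_r$ is generated by
the binomials $X^{u^+}-X^{u^-}$ where $u=u^+-u^-$ runs through the
relations of degree $\le r$.

Let $L_r$ consist of the elements of $\Z^A$ in the $\Q$-span of these
relations. Then $\Z^A/L_r$ is a lattice of rank
$$
\nu=n+\rank L/L_r,
$$
graded by the sum of the coordinates. It is generated by the classes of
the $e_a$, which lie in the affine hyperplane of degree $1$. Their
convex hull is a lattice polytope $P_r$ of dimension $\nu-1$, and $P$ is
a projection of $P_r$. We set $T_r=K[E(P_r)]$. There are homomorphisms
of graded $S$-algebras
\begin{equation}\label{factor}
Z_r\xrightarrow{\ \phi\ }T_r\xrightarrow{\ \psi\ }R.
\end{equation}
The first exists because the relations of degree $\le r$ hold in $P_r$.
The second exists because $E(P_r)$ is mapped into $E(P)$ and
$R=K[E(P)]$; this is where we use that $P$ is integrally closed. The
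ring $T_r$ is the normalization of the image of $\phi$. So it is a
finite $S$-module, and it is Cohen--Macaulay of dimension $\nu$.

We write $\reg M$ for the Castelnuovo--Mumford regularity of a finite
graded $S$-module $M$. It is the largest $j$ such that
$\Tor_i^S(M,K)_{i+j}\ne0$ for some $i$, and also the largest $j$ such
that $H^i_\mm(M)_{j-i}\ne0$ for some $i$, where $\mm$ is the irrelevant
ideal. An ideal $J$ is \emph{$r$-regular} if $\reg S/J<r$.

\begin{thm}\label{main}
Let $P$ be an integrally closed polytope, and suppose that $J_r$ is
$r$-regular. Then $\phi:Z_r\to T_r$ is an isomorphism. In other words,
$P_r$ is integrally closed, it has the same number of lattice points as
$P$, and $J_r$ is its toric ideal. Moreover, $P_r$ has degree $<r$.
\end{thm}

The proof rests on the following observation about Koszul homology.

\begin{lem}\label{koszul}
Let $\theta$ be a sequence of linear forms in $S$. Suppose that $j<r$,
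or that $i=0$ and $j=r$. Then the composition
$$
H_i(\theta;Z_r)_{i+j}\to H_i(\theta;T_r)_{i+j}\to H_i(\theta;R)_{i+j}
$$
of the maps induced by \eqref{factor} is bijective. In particular, the
first map is injective and the second is surjective.
\end{lem}

\begin{proof}
For a graded $S$-module $M$, the space $H_i(\theta;M)_{i+j}$ is computed
from the components $M_{j-1}$, $M_j$ and $M_{j+1}$, and the last one is
not needed if $i=0$. The map $\psi\phi$ is the natural epimorphism
$S/J_r\to S/I_P$, which is bijective in degrees $\le r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We write $Z=Z_r$ and $T=T_r$.

First we show that $\depth Z\ge\nu$. By hypothesis,
$\Tor_i^S(Z,K)_{i+j}=0$ for $j\ge r$. Lemma \ref{koszul}, applied to the
sequence of all variables, therefore shows that
$\Tor_i^S(Z,K)\to\Tor_i^S(T,K)$ is injective for every $i$. So the
projective dimension of $Z$ is at most that of $T$, and the
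Auslander--Buchsbaum formula gives $\depth Z\ge\depth T=\nu$.

Next we show that $\pp=\Ker\phi$ is the only minimal prime of $Z$. It is
a prime ideal that contains no variable, and $\dim Z/\pp=\nu$. If all
variables are inverted, then $Z$ becomes the group algebra of $\Z^A/L'$,
where $L'$ is generated by the relations of degree $\le r$. This algebra
has dimension $\nu$. Hence $\pp$ is a minimal prime.

Assume that there are others. Let $Y\subseteq\Proj Z$ be the component
defined by $\pp$, and let $Y'$ be the union of the remaining components.
We have $\dim Y=\nu-1$ and $\dim(Y\cap Y')<\nu-1$. Furthermore
$\dim Y'\ge\nu-1$, because $\depth Z\ge\nu$. Choose $\nu-1$ general
linear forms $\theta$. They are a regular sequence on both $Z$ and $T$,
and their zero set meets $Y$ and $Y'$, but not $Y\cap Y'$. Put
$W=Z/\theta Z$. Then $\Proj W$ is the disjoint union of two nonempty
open subschemes $U$ and $U'$, supported in $Y$ and $Y'$ respectively.

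Since $\depth W\ge1$ and $\reg W=\reg Z<r$, both $H^0_\mm(W)$ and
$H^1_\mm(W)$ vanish in degree $r$. Therefore
$$
W_r=H^0(\Proj W,\mathcal O(r)).
$$
Choose a linear form $x$ that is nonzero at some point of $U'$. The
section that equals $0$ on $U$ and $x^r$ on $U'$ is a nonzero element
$f\in W_r$. The sheaf associated with $T/\theta T$ is supported on $U$.
So the image of $f$ in $T/\theta T$ gives the zero section of this
sheaf, and lies in $H^0_\mm(T/\theta T)$. The latter module is zero
because $\depth T/\theta T=1$. But $W_r\to(T/\theta T)_r$ is injective
by Lemma \ref{koszul}, a contradiction.

Thus $Z$ is Cohen--Macaulay of dimension $\nu$. Let
$\eta=\eta_1,\dots,\eta_\nu$ be a linear system of parameters of $Z$.
Both $Z$ and $T$ are finite free modules over $K[\eta]$. The ring
$Z/\eta Z$ vanishes in degrees $\ge r$, since $\reg Z<r$. So
$Z/\eta Z\to T/\eta T$ is injective, again by Lemma \ref{koszul}. By
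Nakayama's lemma, $\phi$ takes a homogeneous $K[\eta]$-basis of $Z$ to a
part of a basis of $T$. Hence $\phi$ is injective and has a free
cokernel. On the other hand, $T$ lies in the quotient field of
$\phi(Z)$, so the cokernel has rank $0$. This proves that $\phi$ is
bijective. Finally, the degree of $P_r$ is the top degree of
$Z/\eta Z$, which is $<r$.
\end{proof}

We need a way to recognize the hypothesis of Theorem \ref{main} from a
Hilbert function $H(-,j)$. It combines two known results, in both of
which $J$ is an ideal generated in degrees $\le r$ in a polynomial ring
$S$.

\begin{enumerate}
\item[(BS)] The ideal $J$ is $r$-regular if and only if there are linear
forms $x_1,\dots,x_p$ such that $S/(J,x_1,\dots,x_p)$ vanishes in degree
$r$ and, for every $i$, multiplication by $x_i$ is injective on the
component of degree $r$ of $S/(J,x_1,\dots,x_{i-1})$.
\item[(G)] If $H(S/J,r+1)=H(S/J,r)\mac r$, then $J$ is $r$-regular.
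\end{enumerate}
The first is the criterion of Bayer and Stillman
\cite[Theorem 1.10]{BS}. The second is a form of Gotzmann's persistence
theorem \cite[Section 4.3]{BH}. Indeed, persistence says that the
lexicographic ideal with the Hilbert function of $J$ is generated in
degrees $\le r$. Such an ideal is $r$-regular, and its graded Betti
numbers bound those of $J$ in every characteristic \cite{PA}.

We call linear forms $\theta_1,\dots,\theta_m$ \emph{regular on $R$ up
to degree $q$} if, for every $i$, multiplication by $\theta_i$ is
injective on the components of degree $<q$ of
$R/(\theta_1,\dots,\theta_{i-1})$.

\begin{lem}\label{criterion}
Let $q>r\ge1$, and let $\theta=\theta_1,\dots,\theta_m$ be regular on
$R$ up to degree $q$. Suppose that $\bar R=R/\theta R$ satisfies
$$
H(\bar R,j+1)=H(\bar R,j)\mac j\qquad\text{for } r\le j<q.
$$
Then $J_r$ is $r$-regular, and it coincides with $I_P$ in all degrees
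$\le q$.
\end{lem}

\begin{proof}
Write $I=I_P$ and $J=J_r$, and let $\bar I$ and $\bar J$ be their images
in the polynomial ring $\bar S=S/\theta S$. These images agree in
degrees $\le r$. If they agree in a degree $j$ with $r\le j<q$, then
Macaulay's bound gives
$$
H(\bar R,j+1)\le H(\bar S/\bar J,j+1)\le H(\bar R,j)\mac j
=H(\bar R,j+1).
$$
So $\bar I$ and $\bar J$ agree in all degrees $\le q$.

The long exact sequences of Koszul homology show, by induction on $m$,
that
$$
H_1(\theta;R)\cong(I\cap\theta S)/\theta I
$$
vanishes in degrees $\le q$. Therefore $I$ and $J+\theta I$ agree in
these degrees. By induction on the degree, so do $I$ and $J$.

By (G), the ring $\bar S/\bar J=S/(J,\theta)$ has regularity $<r$. Let
$x_1,\dots,x_p$ be linear forms as in (BS) for the ideal $(J,\theta)$.
Since $J$ and $I$ agree in degrees $\le r+1$, the sequence
$\theta_1,\dots,\theta_m,x_1,\dots,x_p$ satisfies the conditions of (BS)
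for $J$. Hence $J$ is $r$-regular.
\end{proof}

\section{Gorenstein polytopes}\label{gor}

From now on $P$ is an integrally closed Gorenstein polytope of dimension
$n-1$ and degree $d$. We keep the notation of Section \ref{trunc}. The
following Lefschetz theorem is proved in \cite{APP} for reflexive
polytopes. In the form stated here it is a special case of
\cite[Theorem 1.3 and Proposition 7.9]{AKOPP}, since normal monoid
algebras are $F$-pure.

\begin{thm*}
There are a field $K$, a linear system of parameters
$\theta_1,\dots,\theta_n$ of $R=K[P]$, and a further linear form
$\theta_{n+1}$ with the following property. In
$B=R/(\theta_1,\dots,\theta_n)$ the multiplication
$\theta_{n+1}:B_{j-1}\to B_j$ is injective for $j\le(d+1)/2$ and
surjective for $j\ge(d+1)/2$.
\end{thm*}

The field provided there has characteristic $2$. (If $P$ has a regular
unimodular triangulation, then one can take $K=\C$, by
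\cite[Corollary 11]{BR}, Stanley's theorem \cite{ST80} and
semicontinuity.) The property is preserved by field extensions, and the
theorems in the introduction do not refer to a field. So we fix such a
field $K$ and assume that it is algebraically closed. We put
$\theta=\theta_1,\dots,\theta_{n+1}$ and $\bar R=R/\theta R$. Then
$H(\bar R,j)=g_j$ for $j\le d/2$, and $H(\bar R,j)=0$ for $j>d/2$.

\begin{proof}[Proof of Theorem \ref{lower}]
Assume (i). Then $\bar R$ vanishes in all degrees $\ge r$. By the
symmetry of $h(P)$ it follows that
$$
h_{r-1}=h_r=\dots=h_{d+1-r}.
$$
So the surjective maps $\theta_{n+1}:B_{j-1}\to B_j$,
$r\le j\le d+1-r$, are bijective, and $\theta$ is regular on $R$ up to
degree $q=d+1-r>r$. By Lemma \ref{criterion} and Theorem \ref{main}, the
polytope $P_r$ is integrally closed of degree $<r$, and $Z_r=K[P_r]$.
Moreover, $J_r$ and $I_P$ agree in degrees $\le q$, so that all
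relations of degree $\le q$ lie in $L_r$.

The ring $Z_r/\theta Z_r$ agrees with $\bar R$ in degrees $\le r$. Hence
it vanishes in degree $r$ and equals $\bar R$. This shows $\nu\le n+1$.
If $\nu=n$, then $L_r=L$ and $P_r\cong P$, which is impossible since
$d>r$. Therefore $\nu=n+1$ and $\rank L/L_r=1$. We have proved (ii), and
also (iii) with $Q=P_r$. Since $\theta$ is a system of parameters of the
Cohen--Macaulay ring $Z_r$, we get $h(P_r)=g(P)$ as well.

Assume (ii), and put $q=d+1-r$ again. Then $T_q$ is Cohen--Macaulay of
dimension $\ge n+1$. Choose general linear forms
$\eta=\eta_1,\dots,\eta_{n+1}$ in $S$. They are a regular sequence on
$T_q$, and the first $n$ of them are a regular sequence on $R$. Lemma
\ref{koszul}, with $q$ in the place of $r$, gives $H_1(\eta;R)_q=0$.
This means that $\eta_{n+1}$ is injective on the component of degree
$q-1$ of $R/(\eta_1,\dots,\eta_n)$. Thus
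$h_r=h_{q-1}\le h_q=h_{r-1}$, and (i) follows from \eqref{mcm}.

Assume (iii), and put $T=K[E(Q)]$. The projection induces an epimorphism
$T\to R$ of graded algebras. Choose $n+1$ general elements $\eta$ of
$T_1$. They form a system of parameters of $T$, and the images of the
first $n$ form a system of parameters of $R$. Since $Q$ has degree $<r$,
the ring $T/\eta T$ vanishes in degree $r$, and so does $R/\eta R$.
Again we get $h_r\le h_{r-1}$, and hence (i).

It remains to show that every $Q$ as in (iii) is isomorphic to $P_r$,
compatibly with the projections. Let $\pp$ be the kernel of $T\to R$.
The graded canonical module of a normal monoid algebra is spanned by the
interior lattice points of the cone \cite[Section 6.3]{BH}. So
$\omega_R$ starts in degree $n-d$, and $\omega_T$ starts in a degree
$\ge n+2-r$. The connecting homomorphism
$$
\Hom_T(\pp,\omega_T)\to\Ext^1_T(R,\omega_T)\cong\omega_R
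$$
is surjective. Hence there is a nonzero homomorphism
\begin{equation}\label{embed}
\pp\to\omega_T
\end{equation}
that raises degrees by $n-d$. It is injective, because both modules are
nonzero ideals of the domain $T$. It follows that $\pp$ vanishes in
degrees $\le d+1-r$. In particular, $T\to R$ is bijective in degrees
$\le r$.

Consequently the lattice points of $Q$ correspond bijectively to those
of $P$, and the components of $T$ of degree $\le r$ are spanned by
products of elements of degree $1$. As $T$ is generated over $K[\eta]$
in degrees $<r$, the polytope $Q$ is integrally closed. The group
generated by $E(Q)$ is therefore $\Z^A/L_Q$, where $L_Q\subseteq L$ is
the lattice of relations of $Q$. This lattice is saturated and contains
all relations of $P$ of degree $\le r$, so that $L_r\subseteq L_Q$. Both
$L/L_r$ and $L/L_Q$ are free of rank $1$. Hence $L_Q=L_r$, and
$Q\cong P_r$.
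\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Since $r+1\le d/2$, Lemma \ref{criterion} applies to $\theta$ with
$q=r+1$. By Theorem \ref{main}, the polytope $Q=P_r$ is integrally
closed of degree $<r$, and the Hilbert functions of $K[Q]$ and $R$ agree
in degrees $\le r+1$. We multiply both Hilbert series by $(1-t)^{n+1}$
and obtain the asserted congruence with $e=\nu-n-1$.

As in the previous proof, $\nu=n$ is impossible. If $e=0$, then $g_r$ is
the coefficient of $t^r$ in $h_Q(t)$, which is $0$. This contradicts
$g_r\mac r>0$. So $e\ge1$. Since $h_Q(t)$ has nonnegative coefficients,
those of $h_Q(t)/(1-t)^e$ are nondecreasing.
\end{proof}

Theorem \ref{finite} follows because a long solution of \eqref{mcm}
cannot avoid the equality cases.

\begin{proof}[Proof of Theorem \ref{finite}]
Call a sequence $(a_k,a_{k+1},\dots,a_m)$ of nonnegative integers
\emph{slow} if $a_k\le N$ and $a_{j+1}<a_j\mac j$ for $k\le j<m$. We
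claim that there are only finitely many slow sequences. There are
finitely many of each length, so otherwise K\"onig's lemma would produce
an infinite one. Preceded by the numbers $a_j=\binom{N+j-1}{j}$,
$0\le j<k$, it would satisfy Macaulay's bounds in all degrees. Hence it
would be the Hilbert function of a polynomial ring modulo a
lexicographic ideal \cite[Section 4.2]{BH}. But then
$a_{j+1}=a_j\mac j$ as soon as $j$ exceeds the degrees of the generators
of this ideal. This proves the claim. Choose $D=D(k,N)$ larger than all
entries and all last indices $m$ of slow sequences.

Now let $P$ be as in the theorem. Let $r\le d/2$ be the largest index
for which $(g_k,\dots,g_r)$ is slow. Then $r<D$, and $g_j<D$ for
$k\le j\le r$. We use the theorem of \cite{HNP} quoted in the
introduction: the sum of the entries of the $h$-vector of a lattice
polytope is bounded in terms of its degree and its last nonzero entry.

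If $r=\lfloor d/2\rfloor$, then $d<2D$. Since $h_d=1$, that theorem
applied to $P$ bounds $g_1$ in terms of $D$. Otherwise $r\le d/2-1$ and
$g_{r+1}=g_r\mac r$. If $g_r>0$, then $g_1\le g_r<D$ by Theorem
\ref{upper}. If $g_r=0$, then $g(P)=h(Q)$ for a lattice polytope $Q$, by
Theorem \ref{lower}. Since $g_k>0$, the degree of $Q$ lies between $k$
and $r-1$. So both this degree and the last nonzero entry of $h(Q)$ are
$<D$, and \cite{HNP} applied to $Q$ bounds $g_1$ in terms of $D$.
\end{proof}

\begin{rem}
(a) In Theorem \ref{lower} we have
$(1-t)h_P(t)=h_Q(t)-t^{d+1}h_Q(1/t)$. Thus the two modules in
\eqref{embed} have the same Hilbert series up to the shift by $n-d$, and
\eqref{embed} is an isomorphism. So $K[P]$ is the residue class ring of
$K[Q]$ by a canonical ideal. The Stanley--Reisner rings of a ball and
its boundary are related in the same way.

(b) Every value of $r$ occurs in Theorem \ref{lower}, and $Q$ need not
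be Gorenstein. Let $\Delta_a$ be the unimodular $a$-simplex, and let
$\Pi$ be the $a$-fold lattice pyramid over
$\conv(e_1,\dots,e_m,-e_1-\dots-e_m)$, where $m\ge a+2$. Both polytopes
are integrally closed and Gorenstein, and for both the first interior
lattice point appears in the $(a+1)$-st multiple. Hence
$P=\Delta_a\times\Pi$ is integrally closed and Gorenstein of degree
$m+a$. It is a projection of $Q=\Delta_a\times\Delta_{m+a+1}$, which has
degree $a$. Theorem \ref{lower} with $r=a+1$ gives
$$
g_j=\binom aj\binom{m+a+1}{j}.
$$
For $a=1$ we get $g(P)=(1,m+2,0,\dots,0)$. So the hypothesis $g_k>0$
cannot be dropped in Theorem \ref{finite}.
\end{rem}

By Theorem \ref{lower}, every inequality for $h$-vectors of integrally
closed polytopes applies to $g(P)$ as soon as $g(P)$ has a zero entry.
We record two instances, together with a consequence of Theorem
\ref{upper}.

\begin{cor}\label{ineq}
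Let $P$ be an integrally closed Gorenstein polytope of degree $d$.
\begin{enumerate}
\item[(i)] Suppose that $g_u>0$ and $g_{u+1}=0$, where $u+1\le d/2$.
Then
$$
g_0+\dots+g_j\le g_u+\dots+g_{u-j}\qquad\text{for } 0\le j\le u.
$$
If $u=2$, then $g_1\le3g_2+4$.
\item[(ii)] Suppose that $0<g_r\le r\le d/2-1$ and that $g_j>g_r$ for
some $j<r$. Then $g_{r+1}<g_r$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) We have $g(P)=h(Q)$ for an integrally closed polytope $Q$ of degree
$u$. The first assertion is Stanley's inequality for graded
Cohen--Macaulay domains \cite{ST91}. The second is Scott's inequality,
which Treutlein \cite{TR} extended to all lattice polytopes of degree
$2$.

(ii) One has $a\mac r=a$ for $a\le r$. So $g_{r+1}\le g_r$, and equality
would imply $g_j\le g_r$ by Theorem \ref{upper}.
\end{proof}

\begin{cor}\label{strict}
Let $P$ be an integrally closed Gorenstein polytope of degree $d\ge2$.
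Then
$$
h_0<h_1<\dots<h_{\lfloor d/2\rfloor}
$$
if and only if the relations of degree $\le\lceil d/2\rceil+1$ span all
relations of $P$ over $\Q$. These strict inequalities hold if $P=-P$,
and if $P$ is the Birkhoff polytope of doubly stochastic $m\times m$
matrices, $m\ge4$.
\end{cor}

\begin{proof}
By \eqref{mcm}, all the inequalities are strict if and only if the last
one is. So the equivalence is Theorem \ref{lower} for
$r=\lfloor d/2\rfloor$.

Let $P=-P$, and assume that $h_{r-1}=h_r$ for some $r\le d/2$. The proof
of Theorem \ref{lower} shows that the relations $a+(-a)=0+0$ hold in
$P_r$. So $P_r$ is symmetric about a lattice point, and its degree is
$\dim P_r=n>r$, a contradiction.

The Birkhoff polytope is integrally closed and Gorenstein \cite{AT}, and
its lattice points are the permutation matrices. Its rational relations
therefore form the annihilator of $\Q^m$ in the group algebra
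$\Q[\mathfrak S_m]$. This ideal is the sum of the simple components that
belong to the partitions $\lambda\ne(m),(m-1,1)$. Consider
$$
\varepsilon=\bigl(1-(1\,2)\bigr)\bigl(1-(3\,4)\bigr).
$$
By Young's rule, $\varepsilon$ acts nontrivially on the simple module of
$\lambda$ if and only if the conjugate of $\lambda$ dominates
$(2,2,1^{m-4})$. This happens precisely for $\lambda\ne(m),(m-1,1)$.
Hence the relations are spanned by the elements $\pi\varepsilon\pi'$
with $\pi,\pi'\in\mathfrak S_m$, and these have degree $2$.
\end{proof}

Our last result connects Theorem \ref{lower} with its simplicial model.
Suppose that $P$ has a regular unimodular triangulation. By
\cite[Corollary 11]{BR} there is a weight vector $w$ such that
$\ini_w(I_P)$ is the Stanley--Reisner ideal of a join
$\partial P'*\sigma$. Here $\sigma$ is a simplex and $P'$ is a
simplicial $d$-polytope whose combinatorial $h$-vector is $h(P)$.

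\begin{cor}\label{triang}
In this situation suppose that $h_{r-1}=h_r$, where $1\le r\le d/2$. Let
$\Sigma$ be the triangulation of $P'$ without interior faces of
dimension $\le d-r$. Then the polytope $Q$ of Theorem \ref{lower} has a
regular unimodular triangulation isomorphic to $\Sigma*\sigma$.
\end{cor}

\begin{proof}
By \cite{MN}, the minimal nonfaces of $\Sigma$ are the minimal nonfaces
of $\partial P'$ with at most $r$ elements, and the $h$-vector of
$\Sigma$ is $g(P)$. So the Stanley--Reisner ideal $I'$ of
$\Sigma*\sigma$ is generated by the elements of degree $\le r$ in
$\ini_w(I_P)$, and therefore $I'\subseteq\ini_w(J_r)$. The rings $S/I'$
and $S/J_r=K[Q]$ both have dimension $n+1$ and $h$-vector $g(P)$. Hence
$I'=\ini_w(J_r)$. The claim now follows from the correspondence between
squarefree initial ideals and regular unimodular triangulations
\cite[Chapter 8]{STU}.
\end{proof}

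\end{document}
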